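\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Cyclic branched covers of two-bridge knots]{Left-orderability and taut foliations in cyclic branched covers of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which two-bridge knots have a cyclic branched cover with left-orderable fundamental group. It is known that there is no such cover when the terms of the even continued fraction of the knot all have the same sign. For every other two-bridge knot, we show that the $n^{th}$ cyclic branched cover has left-orderable fundamental group and carries a co-oriented taut foliation for all $n\ge 6$. The bound is sharp, and the L-space conjecture follows for all cyclic branched covers of order at least six of all two-bridge knots. The construction applies to any knot bounding a plumbing of twisted annuli along a tree in which two adjacent annuli twist in the same direction.
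\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and results}
A nontrivial group is \emph{left-orderable} if it has a total order preserved by left multiplication. The L-space conjecture \cite{bgw,juh} predicts that three properties of a closed, orientable, irreducible $3$-manifold are equivalent: having left-orderable fundamental group, carrying a co-oriented taut foliation, and not being an L-space. The second implies the third \cite{os1,bow,kr}.

Write $X_K^{(n)}$ for the $n^{th}$ cyclic branched cover of a knot $K\subset S^3$. D{\c a}bkowski, Przytycki and Togha \cite{dpt} asked whether $\pi_1(X_K^{(n)})$ can be left-orderable when $K$ is a two-bridge knot and the cover is a rational homology sphere. Hu \cite{hu} showed that it can. This left the problem of deciding for which knots it happens. Every nontrivial two-bridge knot has a fraction
\begin{equation}\label{eq:cf}
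\frac pq=2b_1+\cfrac{1}{2b_2+\cfrac{1}{\ddots+\cfrac{1}{2b_{2g}}}},\qquad b_i\in\Z\setminus\{0\},
\end{equation}
and the following is known.
\begin{itemize}
\item If the $b_i$ all have the same sign, every $X_K^{(n)}$ is an L-space whose group is not left-orderable \cite{ter,it,bgw}.
\item The group is left-orderable for all large $n$ if $|p|\equiv3 \bmod 4$ \cite{hu}, more generally if the signature is nonzero \cite{gor}, and more generally still if the Levine--Tristram signature function is not constant \cite{dr}.
\item Explicit ranges of $n$ are known for torus knots \cite{gl} and for double twist knots and some related families \cite{tran,tur}.
\end{itemize}
The last two items rest on representations to $SL(2,\R)$. The general bounds on $n$ depend on the knot, and the criteria say nothing about a knot such as $6_3$, whose Alexander polynomial has no root on the unit circle. The criterion of Boyer, Gordon and Hu using pseudo-Anosov flows never applies to an alternating knot \cite{bgh2}.

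We prove that the first item is the only obstruction, with a bound independent of the knot. If the $b_i$ do not all have the same sign, then for every $n\ge6$ the cover $X_K^{(n)}$ has left-orderable fundamental group and carries a co-oriented taut foliation. Turner \cite{tur} asked whether the first order at which a knot has a left-orderable cover can be arbitrarily large. For two-bridge knots it is therefore at most six. We do not decide the orders $n=3,4,5$.

No linear representations are used. We build a foliation through a closed sequence of singular foliations of a Seifert surface, in the spirit of Roberts' sequences of arcs \cite{rob} and of open book foliations \cite{ik}. We then modify its leaf space until it can be ordered.

\subsection{Plan of the paper}
{\bf Section 2} describes the covers of a \emph{tree plumbing}, that is, a knot bounding a plumbing of annuli along a tree with nonzero numbers of full twists, called weights. It also constructs foliated pieces of these covers. {\bf Section 3} assembles the pieces into a taut foliation whose leaves have cyclic fundamental groups (Theorem \ref{thm:fol}). {\bf Section 4} obtains a left order from such a foliation (Theorem \ref{thm:lo}). {\bf Section 5} deduces the main results.

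\begin{theorem*}[Theorem \ref{thm:tree}]
Let $K$ be a tree plumbing in which two adjacent weights have the same sign. For every $n\ge6$, the manifold $X_K^{(n)}$ carries a co-oriented taut foliation and $\pi_1(X_K^{(n)})$ is left-orderable.
\end{theorem*}

\begin{theorem*}[Theorem \ref{thm:tb}]
Let $K$ be the two-bridge knot \eqref{eq:cf} and let $n\ge6$. The following are equivalent.
\begin{enumerate}
\item The $b_i$ do not all have the same sign.
\item $\pi_1(X_K^{(n)})$ is left-orderable.
\item $X_K^{(n)}$ carries a co-oriented taut foliation.
\item $X_K^{(n)}$ is not an L-space.
\end{enumerate}
If {\rm(1)} fails, then {\rm(2)--(4)} fail for every $n\ge2$.
\end{theorem*}

All foliations are of class $C^0$. Their leaves can be made smooth by \cite{cal}.

\section{Foliated pieces of cyclic branched covers}

Let $T$ be a finite tree with a nonzero integer weight $a_i$ at each vertex $i$. For each vertex take an unknotted annulus $A_i$ with core $e_i$ and $a_i$ full twists. Plumb the annuli along the edges of $T$, using disjoint squares on each annulus. We assume that the resulting surface $F$ has connected boundary $K$. Colour the vertices with two colours so that adjacent vertices differ, and list the vertices of one colour before those of the other.

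\begin{lemma}\label{lem:surg}
Repeat this list $n$ times, and place the corresponding curves $e_i$, in order, on distinct pages of the open book with page $F$ and trivial monodromy. Surgery on all of them, with coefficients $a_i$ relative to the page framing, gives $X_K^{(n)}$. The binding becomes the lift of $K$.
\end{lemma}

\begin{proof}
Let $n=1$. For a single annulus the open book is $S^1\times S^2$. The surgery gives $S^3$, in which a page is an unknotted annulus with $a_i$ full twists. Plumbing of pages corresponds to connected sum of open books \cite{gab}. If the curves of one summand precede those of the other, they lie on opposite sides of the summing sphere. By induction the claim holds for some order of the vertices.

Any two orders of the vertices of a tree differ by cyclic permutations and exchanges of consecutive non-adjacent vertices. These change neither the surgered manifold nor the binding. For general $n$, cut along a page and glue $n$ copies cyclically.
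\end{proof}

Orient $F$ and fix a length measure on $\partial F$. A \emph{state} is an oriented foliation of $F$, singular at finitely many saddles and pointing transversely inward along $\partial F$, such that
\begin{enumerate}
\item[(S1)] both incoming separatrices of every saddle start on $\partial F$;
\item[(S2)] there is exactly one closed leaf $c$.
\end{enumerate}
We co-orient it so that $\partial F$ is a positive transversal. The two incoming separatrices of a saddle form a properly embedded \emph{arc} of the state.

Cut $F$ along all the arcs. After its boundary is pushed slightly inward, each piece has a nonsingular foliation entering along the boundary. It is therefore an annulus, and it contains a closed leaf by the Poincar\'e--Bendixson theorem. So there is one piece, an annulus $A$ with core $c$, and all other leaves in $A$ spiral onto $c$. Conversely, any system of arcs cutting $F$ into an annulus, with either orientation of the core, comes from a state.

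Every leaf except $c$ and the outgoing separatrices starts on $\partial F$. Transporting length along the leaves gives a measure on each transversal, which we call \emph{mass}. It has full support and no atoms, and it is locally finite away from $c$.

\begin{lemma}\label{lem:uniq}
The Dehn twist about $c$ is represented by a homeomorphism preserving the state. Two states whose arcs are isotopic rel $\partial F$, and whose closed leaves have the same orientation, are isotopic rel $\partial F$.
\end{lemma}

\begin{proof}
On one side of $c$, slide points along their leaves by an amount increasing from zero near $\partial A$ to one full turn near $c$. This extends by the identity over $c$ and the other side, and represents the twist.

Given two states, first make their arcs agree. On each side of the closed leaf, both are suspensions of a contraction of a half-open interval. The bijection of leaves determined by $\partial A$ lifts to a conjugacy of these contractions. Hence a homeomorphism fixing $\partial F$ and the arcs carries one state to the other. It is isotopic to a power of the twist about $c$, which we can cancel.
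\end{proof}

We now define two moves on states. Each has a sign. \emph{Forward} means the positive direction, along $\partial F$ or a transversal, for a positive move, and the opposite direction for a negative move. We write $P+\eta$ for the point of $\partial F$ at distance $\eta$ forward of $P$. Throughout, $\eta>0$ is small compared with the distances between the boundary points under discussion. Formulas are written for positive moves; for negative ones, reverse the orientation of $F$.

Each move comes with a \emph{block}. This is a co-oriented foliation of $F\times[0,1]$, or of a surgery on it, inducing the old state $V$ at the bottom and the new state $V'$ at the top. Away from the support of the move it is the product $V\times[0,1]$. In particular it is vertical on $\partial F\times[0,1]$, and singular along the vertical segments over the saddles that do not move.

\medskip
\noindent{\bf The saddle move.} Let $\sigma$ be a saddle whose arc has ends $P$ and $Q$. Take transversals $I$ and $J$ leaving $\sigma$ forward, in the sectors next to the separatrices from $P$ and $Q$ respectively, so that $I\cup J$ is an embedded arc. We require the leaves through $I$ to come directly from $[P,P+\eta]$. Cut along $I$ and $J$, and reglue crosswise by a homeomorphism $f\colon I\to J$. A leaf arriving at $u\in I$ now leaves from $f(u)$, and vice versa. The saddle moves to the far end of $I$ and $J$.

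On a disc neighbourhood $N$ of $I\cup J$, choose a function $g_0$ whose level sets are the leaves, with $g_0\circ f=g_0$. Deform it rel $\partial N$ through functions $g_t$ with a single saddle, raising the critical value at positive speed until it reaches the value at the far ends. The level sets of $(z,t)\mapsto g_t(z)$ foliate $N\times[0,1]$ without singularities. This defines the block. Up to homotopy, its leaves are those of $V$ with one disc joining $u$ to $f(u)$ for each $u\in I\setminus\{\sigma\}$.

We call $(P,P+\eta]$ the \emph{short interval} of the move and identify it with $I\setminus\{\sigma\}$. We call $f(u)$ the \emph{partner} of $u$. When we describe $I$ and $J$, we allow them to slide along the leaves.

\medskip
\noindent{\bf The twist move.} Let $e=\R/\Z$ be a closed transversal and $a$ a nonzero integer, whose sign is the sign of the move. Choose a homeomorphism $k$ of $\R$ with $k^{|a|}(s)=s+1$. In a thin annulus $N=e\times[-1,1]$, the leaves run from $(s,-1)$ to $(s,1)$. Replace them by arcs from $(s,-1)$ to $(k(s),1)$. For $|a|=1$ this applies a Dehn twist to the state.

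Remove $N\times[\frac13,\frac23]$ from $F\times[0,1]$. Use the product foliation of $V$ below and beside it, and that of $V'$ above it. The exposed torus is foliated by closed curves running $|a|$ times around the meridian and once along $e$. Fill in a solid torus foliated by meridian discs. With the appropriate orientation of $F\times[0,1]$, fixed once and for all, this is surgery on $e$ with coefficient $a$. Up to homotopy, the leaves of the block are those of $V$ with one disc joining the $|a|$ points of each $k$-orbit in $e$.

For $|a|\ge2$ we choose $k$ as follows. Take a \emph{short interval} $(Q,Q+\eta]\subset\partial F$ whose leaves first meet $e$ in an interval $(s_0,s_0+\delta]$, and identify the two intervals. Cut it into $|a|-1$ pieces. These pieces and the \emph{long piece} $(s_0+\delta-1,s_0]$ are to be permuted cyclically by $k$, so that $k(s_0+\delta-1)=s_0$. The \emph{partner} of a point $u$ of the short interval is the point of its $k$-orbit in the long piece. The partner maps of the $|a|-1$ pieces may be any increasing homeomorphisms, and they determine $k$.

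\medskip
In both moves we choose the partner maps to \emph{multiply mass by at least $2$}. This is possible as soon as $J$, or the long piece, has mass at least $2\eta$.

For an arc $\beta$ of a state, let $F_\beta$ be $F$ cut along the other arcs. To \emph{drag} an end of $\beta$ is to move it along a path in $\partial F_\beta$ to another point of $\partial F$. Where the path follows another arc, $\beta$ slides over that arc.

\begin{lemma}\label{lem:drag}
Let $\beta$ have ends $P$ and $Q$, and let $\kappa$ be an embedded forward path in $\partial F_\beta$ from $Q$ to a point of $\partial F$, missing $P$. A saddle move produces a state in which $Q$ has been dragged along $\kappa$ and $P$ has moved to $P+\eta$. The other arcs and the closed leaf are unchanged.
\end{lemma}

\begin{proof}
The path $\kappa$ lies in $\partial A$. Push it into $A$ to obtain $J$, which crosses an outgoing separatrix wherever $\kappa$ follows an arc. No leaf meets $I\cup J$ twice. Neither $c$ nor the incoming separatrices of other saddles meet it. So the move creates no closed leaf and changes only $\beta$, in the way stated.
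\end{proof}

\begin{lemma}\label{lem:trans}
Suppose a simple closed curve $e$ meets the arcs of a state transversely in exactly one point, on $\beta$. Then $e$ is isotopic to a closed transversal meeting the incoming separatrices in exactly one point $s_0$. Let $Q$ be the end of $\beta$ from which this separatrix comes, and $P$ the other end. One of the following holds.
\begin{enumerate}
\item[(i)] The curve $e$ misses $c$ and is parallel to the component of $\partial F_\beta$ containing $Q$. It separates $Q$ from $P$ and $c$ in $F_\beta$, and no leaf meets it twice.
\item[(ii)] The curve $e$ crosses $c$ once, and $Q$ is on the side of $e$ from which $c$ approaches. There is a return map $R\colon e\setminus\{s_0\}\to e$. Reading forward around $e$ from $s_0$, we meet the first crossings of the leaves starting between $Q$ and $P$, then the image of $R$, and then the first crossings of the leaves starting between $P$ and $Q$.
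\end{enumerate}
\end{lemma}

We call $Q$ the \emph{upstream} end of $\beta$ and $P$ the \emph{downstream} end.

\begin{proof}
In $A$, the curve $e$ is an arc joining the two copies of $\beta$. If these lie on the same boundary circle, $e$ cuts off a disc. The part of $\partial A$ in this disc closes up to a component of $\partial F_\beta$. Pushing it inward gives (i).

Otherwise $e$ crosses $c$ once. Forward transversals approach $c$ on one side and leave it on the other. Let $Q$ be the end at which the boundary circle of the first side, traversed forward, leaves its copy of $\beta$. The second circle arrives at its copy of $\beta$ at the same end $Q$. So there is a forward transversal across $A$ which starts and ends at the same point $s_0$ of the separatrix from $Q$. Lemma \ref{lem:uniq} lets us adjust its winding around $A$ to that of $e$.

On each side, the part of this transversal nearest $\partial A$ crosses every leaf from that boundary circle once, in order. The rest consists of later crossings. This gives (ii).
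\end{proof}

\begin{lemma}\label{lem:twist}
In the situation of Lemma \ref{lem:trans}, let $a\neq0$, and let $D$ be the Dehn twist along $e$ given by the twist move with coefficient $a/|a|$. All moves below have the sign of $a$.
\begin{enumerate}
\item A twist move with coefficient $a$ produces a state $V'$ whose arcs and oriented closed leaf are the images under $D$ of those of $V$, except that $Q$ moves to $Q+\eta$ if $|a|\ge2$.
\item Let $\kappa$ be an embedded backward path in $\partial F_\beta$ from $Q$ to $Q'\in\partial F$, missing $P$. A saddle move changes $V'$ into a state with the same arcs and oriented closed leaf as $V$, up to isotopy, except that $Q$ has been dragged along $\kappa$ and $P$ has moved to $P+\eta$.
\item In case {\rm(ii)}, consider the move in {\rm(2)}, or the move in {\rm(1)} when $|a|\ge2$. There is a point $u$ of its short interval whose leaf, before the move, runs from $u$ to the partner of $u$. The new closed leaf is this segment, closed up through the disc of the move.
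\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is nothing to prove if $|a|=1$. Otherwise use the short interval $(Q,Q+\eta]$. Followed backward, the separatrix through $s_0$ now crosses the annulus $N$ to $s_0+\delta-1$ and ends at $Q+\eta$. The other incoming separatrices miss $e$. So (S1) holds and the arcs are as claimed. In case (i), no closed leaf meets $e$, and $c$ is untouched.

In case (ii), every closed leaf must cross $e$, and the new return map is $kR$. The closure of the image of $R$ lies inside the long piece, which $k$ sends onto the first piece of the short interval. The map $R$ preserves mass, and $k$ at least halves it on the long piece. Hence $kR$ is a contraction of the first piece into its interior. Its fixed point $u$ gives the unique closed leaf, and $R(u)$ is the partner of $u$.

(2) Let $s'\in(s_0-1,s_0)$ be the first crossing of $e$ by the leaf from $Q'$. In $V'$ take $J=[s_0,k(s')]\times\{1\}\subset\partial N$, which is shorter than a full turn. Take $I$ to come from $[P,P+\eta]$.

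After the move, one incoming separatrix comes from $P+\eta$. The other, followed backward, runs along $J$, crosses $N$ to $s'$, and ends at $Q'$. This path is homotopic to one that crosses $N$ straight at $s_0$, follows $e$ back to $s'$, and goes to $Q'$. Since $[s',s_0]$ is parallel to $\kappa$, the new arc is as claimed. In case (i), no leaf meets $I\cup J$ twice, so we are done.

In case (ii), the order described in Lemma \ref{lem:trans} shows that the leaves of $V'$ leaving $I$ or $e\setminus\{s_0\}$ next cross $e\times\{1\}$ in the interior of $J$. Let $h\colon I\to J$ be the resulting mass-preserving map. After the move, every closed leaf arrives at $J$ and leaves from $I$. The return map there is $f^{-1}h$, a contraction of $I$ into its interior. Its fixed point $u$ gives the unique closed leaf, and $h(u)=f(u)$.

This also proves (3). In both (1) and (2), the isotopy class of the closed leaf is determined by the arcs. In case (ii) its orientation is determined by the direction in which it crosses $e$, which does not change.
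\end{proof}

\section{The foliation of $X_K^{(n)}$}

\begin{theorem}\label{thm:fol}
Let $K$ be a tree plumbing in which two adjacent weights have the same sign, and let $n\ge6$. If $K$ is a trefoil, assume $n>6$. Then $X_K^{(n)}$ has a co-oriented foliation in which the lift of $K$ is a transversal meeting every leaf. Every leaf has cyclic (possibly trivial) fundamental group, and only countably many leaves are not simply connected.
\end{theorem}

\begin{proof}
After taking the mirror image if necessary, let $1$ and $2$ be adjacent vertices with $a_1,a_2>0$. In Lemma \ref{lem:surg}, list the colour of $1$ first, and call each of the $n$ copies of the list a \emph{period}. To each surgery curve we assign a \emph{round}, consisting of a twist move along it and possibly two saddle moves. We must arrange that the last state equals the first.

\medskip
\noindent\emph{Step 1: the arcs between rounds.}
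Root $T$ at the edge $12$. For $i\ne1,2$, let $B_i$ be the band obtained from $A_i$ by removing the square it shares with its parent. Near each end of $B_i$ choose a thin rectangle of cocores, separating that end from the squares of all children of $i$. Call these two rectangles the \emph{stations} of $B_i$. Between rounds there is an arc $\beta_i$ crossing $B_i$ in one of its stations.

There is one more arc $\beta_0$, in $F_0=A_1\cup A_2$. Identify
\[
F_0=(\R^2/\Z^2)\setminus(-\tfrac14,\tfrac14)^2,\qquad e_1=\{y=\tfrac12\},\qquad e_2=\{x=\tfrac12\},
\]
so that the positive direction of $\partial F_0$ is counterclockwise around the removed square. Let $v$ be one of the eight nonzero vectors with entries in $\{0,\pm1\}$. We say that the state has \emph{direction} $v$ if $\beta_0$ is close to the straight arc from $v/4$ to $3v/4$ and the closed leaf is isotopic to the oriented curve of class $v$. We may assume that the squares of the children of $1$ and $2$ miss these arcs.

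The arcs $\beta_0$ and $\beta_i$ cut $F$ into an annulus. For $i\ne 1,2$, the curve $e_i$ meets them in just one point, on $\beta_i$. The curve $e_1$ or $e_2$ either is parallel to $v$ or meets them in just one point, on $\beta_0$.

There are three kinds of round. In the first two, $P$ and $Q$ are the downstream and upstream ends of the arc met by $e_i$, and $P^*,Q^*$ are their positions after the round. All moves have the sign of $a_i$.
\begin{itemize}
\item A \emph{restoring round} applies Lemma \ref{lem:twist}(1), then Lemma \ref{lem:twist}(2) to drag $Q$ backward to $Q^*-\eta$. It then applies Lemma \ref{lem:drag}, with the ends exchanged, to drag $P$ forward to $P^*$. This last move brings $Q$ to $Q^*$.
\item A \emph{turning round} is the same, except that its second move uses Lemma \ref{lem:drag} to drag $Q$ forward to $Q^*-\eta$. The effect of the Dehn twist is thus retained.
\item An \emph{idle round} is used when $e_i$ is parallel to $c$. It is a twist move along a closed transversal parallel and close to $c$. It changes neither the arcs nor the closed leaf.
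\end{itemize}

\medskip
\noindent\emph{Step 2: the rounds of $1$ and $2$.}
A positive Dehn twist is undone on an arc crossing the twist curve once by dragging an end forward once around the curve. In our coordinates the positive twists therefore act on homology by
\[
D_1(x,y)=(x-y,y),\qquad D_2(x,y)=(x,x+y).
\]
Start in direction $(1,0)$. During the first three periods use the sequence
\begin{equation}\label{eq:turn}
(1,0)\xrightarrow{1}(1,0)\xrightarrow{2}(1,1)\xrightarrow{1}(0,1)\xrightarrow{2}(0,1)\xrightarrow{1}(-1,1)\xrightarrow{2}(-1,0).
\end{equation}
During the next three use its negative. The rounds that fix the direction are idle, and the others are turning rounds.

We check that the turning rounds require only forward dragging. In the plane, $D_2$ takes the arc from $(\frac14,0)$ to $(\frac34,0)$ to an arc from $(\frac14,0)$ to $(\frac34,1)$. Moving its ends to $(\frac14,\frac14)$ and $(\frac34,\frac34)$ gives the diagonal arc. Next, $D_1$ takes the diagonal to an arc from $(\frac14,\frac14)$ to $(-\frac14,\frac34)$. Moving its ends to $(0,\frac14)$ and $(0,\frac34)$ gives the vertical arc. In both cases each end moves counterclockwise through one eighth of $\partial F_0$, sliding over any arcs $\beta_j$ in its way. The other turning rounds are rotations of these two.

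After six periods, the direction is $(1,0)$ again and each end of $\beta_0$ has gone once around $\partial F_0$. In the remaining $n-6$ periods the direction stays $(1,0)$. The rounds of $1$ are idle, and those of $2$ are restoring rounds in which the ends move only slightly. The last turning round can drag the ends to any points near their starting positions. So we can arrange that both ends return exactly to those positions after $n$ periods.

\medskip
\noindent\emph{Step 3: the other rounds.}
For $i\ne1,2$ every round is restoring. The two sides of $B_i$ are oppositely oriented. Dragging $P$ forward and $Q$ backward along these sides therefore moves $\beta_i$ toward one end of $B_i$. We place it in the station at that end. The station reached is determined by which end of $\beta_i$ is upstream, and the two possibilities give different stations. This defines the stations in all rounds, by induction on the distance from the root edge.

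We claim that \emph{each end of $\beta_i$ is upstream in at least one of the $n$ rounds of $i$.}

If $i$ is a child of $1$, then $e_i\cap F_0$ is vertical. In the first period its round occurs in direction $(1,0)$ or $(1,1)$, and in the fourth period in the opposite direction. So $c$ crosses $e_i$ once in each sense, and Lemma \ref{lem:trans}(ii) proves the claim. If $i$ is a child of $2$, then $e_i\cap F_0$ is horizontal, and we use the second and fifth periods in the same way.

Now let $j$ be a child of $i\neq1,2$. The curve $e_j$ misses $F_0$, so case (i) of Lemma \ref{lem:trans} holds. In $F_{\beta_j}$, the part of $B_i$ between $e_j$ and $\beta_i$ is cut off from $F_0$. Thus the upstream end of $\beta_j$ lies on the side of $e_j$ facing $\beta_i$. By induction $\beta_i$ visits both stations, and there is a round of $j$ between any two consecutive rounds of $i$. This proves the claim.

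Consider one end of $\beta_i$. When it is downstream, it must move forward, into or within the forward station on its side of $B_i$. When it is upstream, it must move backward, into or within the other station. Since both cases occur, we can choose its exact positions so that it returns to its starting point after $n$ rounds.

\medskip
\noindent\emph{Step 4: closing up.}
Choose all the positions $P^*,Q^*$, over all rounds, to be distinct. The short intervals of a restoring or turning round are among
\[
(Q,Q+\eta],\qquad (P,P+\eta],\qquad (Q^*-\eta,Q^*].
\]
For each idle round that needs a short interval, choose one at a new point of $\partial F$. For small $\eta$, \emph{all the short intervals are pairwise disjoint}. The masses of the transversals $J$ and of the long pieces have a positive lower bound depending only on the chosen positions. So all the moves can be made with the same $\eta$.

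By Lemma \ref{lem:uniq}, the last state is isotopic to the first rel $\partial F$. Stack the blocks and close up by this isotopy. The boundary torus is foliated by vertical circles, which we cap with meridian discs. By Lemma \ref{lem:surg}, the resulting manifold is $X_K^{(n)}$.

Each saddle undergoes saddle moves, and all its moves have the same sign. The singular set thus consists of finitely many disjoint segments, each joining two consecutive moves of one saddle. Collapse each segment to a point, which does not change the manifold. The foliation becomes nonsingular. Indeed, near a segment its leaves are the level sets of $x^2-y^2$ in coordinates $(x,y,t)$, $0\le t\le1$. The map
\[
(x,y,t)\longmapsto\bigl(x/\sqrt{1+t},\ y\sqrt{1+t},\ x^2-y^2\bigr)
\]
collapses only the segment, and sends leaves into horizontal planes. Its image is the region between two saddle graphs. Because the two moves have the same sign, the preceding and following blocks fill the regions on opposite sides of these graphs. We obtain a co-oriented foliation transverse to the lift of $K$.

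\medskip
\noindent\emph{Step 5: the leaves.}
We map a directed graph into the leaves. Its vertices are the points of $\partial F$, each representing a meridian disc, together with a point $*$ on the initial closed leaf. From each point $u$ of a short interval we draw one edge. It follows the leaf of the current state from $u$, crosses the disc of the move to the partner of $u$, and follows the leaf of that state backward to $\partial F$. For countably many $u$ the partner lies on the closed leaf or an outgoing separatrix. In that case we finish by any path to a vertex within a leaf of the preceding blocks.

Add the blocks one at a time. By the description of their leaves and van Kampen's theorem, every leaf contains a vertex. Moreover, every leafwise path between vertices is homotopic in its leaf to a product of edges, initial arcs and the initial closed leaf. Closing up adds only one further generator, a path from $*$ through the last closed leaf to a vertex. This is because every other leaf of the last state meets $\partial F$, counting a saddle with its separatrices as one leaf. We take this path as the edge from $*$.

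The initial arcs and closed leaf are redundant generators. Each initial arc is identified with a final arc. That arc is homotopic in its leaf to the edge from $Q^*$ created by the last move of its saddle.

For the closed leaf, note that a move covered by Lemma \ref{lem:twist}(3) occurs. It occurs in Step 3 if $T$ has more than two vertices, and in Step 2 if $n>6$ or $a_1a_2>1$. The only remaining case is the one we excluded. Take the last such move, with its point $u$. The edge from $u$ is a loop, homotopic up to orientation to the new closed leaf. Later moves preserve that leaf up to leafwise homotopy. Choosing the edge from $*$ to end at $u$ makes the initial closed leaf a product of edges.

It follows that every leaf meets the lift of $K$, and that its fundamental group is a quotient of that of a component of the graph. Since the short intervals are disjoint, at most one edge leaves each vertex. A connected graph with this property has at most one cycle, and that cycle is directed. So all the leaf groups are cyclic.

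Finally, consider the map sending $u$ to the other end of its edge. Off a countable set, its domain is a countable union of intervals on each of which it is continuous and expands length by at least $2$. It therefore has only countably many periodic points, and only countably many components contain a cycle.
\end{proof}

\section{The left-orderability of the fundamental group}

\begin{theorem}\label{thm:lo}
Let $M$ be a closed orientable hyperbolic $3$-manifold with a co-oriented taut foliation. Suppose that all leaves have cyclic fundamental group and that only countably many are not simply connected. Then $G=\pi_1(M)$ is left-orderable.
\end{theorem}

In this section a \emph{tree} is a connected, simply connected, second countable, oriented $1$-manifold, not necessarily Hausdorff. Each point separates a tree into two components. Write $p<q$ if a positively oriented interval runs from $p$ to $q$. Two distinct points belong to the same \emph{upper cataclysm} if they are the top ends of two intervals that otherwise coincide. Lower cataclysms are defined in the same way.

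For an orientation-preserving action of $G$ on a tree, call a point \emph{special} if its stabilizer is nontrivial. Call the action \emph{admissible} if
\begin{enumerate}
\item[(a)] all point stabilizers are cyclic;
\item[(b)] the special points form a meagre set;
\item[(c)] for each point $p$ there is $g\in G$ with $gp>p$.
\end{enumerate}
By Novikov's theorem, in the $C^0$ form of \cite{sol}, the leaf space of the lifted foliation is a tree. The action on it is admissible, with (c) following from tautness. Recall also that every nontrivial element of $G$ lies in a unique maximal cyclic subgroup, which is its centralizer and is malnormal.

Invariant orders on cataclysms were used by Calegari and Dunfield \cite{cd}, and Zhao \cite{zhao} showed that they give a left order. In the next proof we obtain them by the method of Burns and Hale, as in \cite{ads}. We then use a version of the rise index of Dicks and \v Suni\'c \cite{ds}.

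\begin{lemma}\label{lem:order}
Let $G$ act admissibly on a tree $L$. Suppose that for every cataclysm $C$, with stabilizer $H$, the stabilizer of each point of $C$ is trivial or maximal among cyclic subgroups of $H$. Then $G$ is left-orderable.
\end{lemma}

\begin{proof}
If $p\in C$ and $gp>p$, no positive power of $g$ preserves $C$. So $H$ has infinite index. By the compact core theorem \cite{sco}, a nontrivial finitely generated subgroup of $H$ is the group of a compact aspherical $3$-manifold with boundary. It has $b_1\ge1$. If it is not cyclic it has $b_1\ge2$, since $G$ contains no $\Z^2$.

Let $Z$ be the stabilizer of a point of $C$. For each nonempty finite $S\subset H\setminus Z$, there is thus a nonzero homomorphism $\langle Z,S\rangle\to\Z$ vanishing on $Z$. Choose signs $\epsilon(s)$ making $s^{\epsilon(s)}$ positive whenever the image of $s$ is nonzero. Choose the other signs by induction on $|S|$. Then the semigroup generated by the sets $Zs^{\epsilon(s)}Z$ misses $Z$.

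By compactness such signs can be chosen on all of $H\setminus Z$. The resulting semigroup $\Pi$ satisfies $H=\Pi\sqcup Z\sqcup\Pi^{-1}$ and $Z\Pi Z=\Pi$, so it defines an invariant order on $H/Z$. Ordering the $H$-orbits arbitrarily gives an invariant order on $C$. We order all cataclysms in this way, equivariantly.

For each upper cataclysm, insert a new vertex at the top of the common lower part, and join it by an ascending edge to each point of the cataclysm. Treat lower cataclysms similarly. Two distinct points $p,q\in L$ are now joined by a unique arc. It consists of finitely many maximal monotone pieces, and at each turn it passes from one point of a cataclysm to another. Count $+1$ for each ascending piece and each turn that increases the order of its cataclysm. Count $-1$ for the other pieces and turns. The total $\tau(p,q)$ is odd, antisymmetric and $G$-invariant.

For three distinct points,
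\[
\tau(p,q)+\tau(q,q')+\tau(q',p)=\pm1 .
\]
Indeed, the contributions of the legs of the tripod cancel. If one point lies between the others, one extra piece remains. Otherwise the legs meet at a new vertex. What remains is a single turn, or a cyclic sum of three turns in a linearly ordered set, according as two or three legs enter the cataclysm.

Hence $\tau(p,q)>0$ defines an invariant total order on $L$. By (b) there is a free orbit, which gives a left order on $G$.
\end{proof}

When the hypothesis of Lemma \ref{lem:order} fails, some element cyclically permutes finitely many branches of a cataclysm. We glue those branches together. Gluing branches of a leaf space is an idea used by Zung \cite{zung} in a different setting.

By a \emph{quotient map} we mean a surjective, orientation-preserving local homeomorphism of trees. It is injective on intervals. The direct limit of a sequence of quotient maps is again a tree, since intervals embed in it and every loop comes from a finite stage.

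\begin{lemma}\label{lem:fold}
If an admissible action on $L$ fails the hypothesis of Lemma \ref{lem:order}, there is an equivariant quotient map $L\to L'$ to an admissible action which sends two incomparable open intervals onto the same interval.
\end{lemma}

\begin{proof}
We may assume that the offending cataclysm $C$ is an upper one. There are $p\in C$, an element $x\ne1$ preserving $C$, and $a\ge2$, such that $y=x^a$ generates the stabilizer of $p$.

Choose a $y$-invariant half-open interval $Y$ rising from $p$. If fixed points of $y$ accumulate at $p$ from above, end $Y$ at one of them. Otherwise take the union of the $y$-translates of a short such interval.

In each component of $Y\setminus\mathrm{Fix}(y)$, cut a fundamental domain of $y$ into half-open intervals $I_0,\dots,I_{a-1}$, in the order in which $y$ moves points. By (b) we can choose all the cut points they contain to be nonspecial and in distinct $G$-orbits. Any increasing homeomorphisms $f_j\colon I_0\to I_j$, $1\le j<a$, determine a homeomorphism $r$ of $Y$ with $r^a=y$ and $r^j=f_j$ on $I_0$. Define $L'$ by the identifications
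\[
gx^ju\sim g\,r^j(u)\qquad(g\in G,\ j\in\Z,\ u\in Y).
\]
The interiors of $Y$ and $xY$ are incomparable in $L$ and have the same image.

\medskip
\noindent\emph{The space $L'$ is a tree.}
For each coset $g\langle x\rangle$ we glue together a \emph{fan} of $a$ intervals $gx^jY$, with base points $gx^jp$. Different fans have disjoint sets of base points.

Consider first one fan in any tree, with distinct base points in a common upper cataclysm. The gluing maps extend by the identity below the base points. An interval meets at most one of the branches rising from the base points, so it embeds in the quotient. Thus the quotient is a $1$-manifold. A loop in it lifts to a path with finitely many jumps between identified points. Replace each jump by a path down one branch and up the other, whose image retraces itself. This lifts the loop up to homotopy, so the quotient is a tree.

Now take finitely many of our fans. Say that one is below another if it contains a base point of the other. This relation has no cycles, because $<$ is a partial order and the base points of a fan have a common lower germ. Glue each fan after all those above it.

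When we reach a fan, the earlier ones miss each of its base points $b$. Each earlier fan therefore lies in one component of $L\setminus\{b\}$, and $b$ has not been identified with any other point. The base points are still distinct, and the case of one fan applies. Passing to the direct limit shows that $L\to L'$ is a quotient map. Property (c) passes to $L'$.

\medskip
\noindent\emph{A generic choice of the $f_j$ gives {\rm(a)} and {\rm(b)}.}
First make the identifications with $u\in\mathrm{Fix}(y)$. Let $Z$ be the maximal cyclic subgroup containing $y$. By (a) and malnormality, $g\,\mathrm{Fix}(y)$ is disjoint from $\mathrm{Fix}(y)$ unless $g\in Z$. These identifications take place within the sets $g\,\mathrm{Fix}(y)$. So they keep all stabilizers cyclic, create no special points, and do not change the set of orbits.

The remaining identifications are generated by the translates of $x^ju\sim f_j(u)$ for $u\in I_0$. Form a graph whose vertices are the $G$-orbits, with an edge from $Gu$ to $Gf_j(u)$ for each $f_j$ and each $u\in I_0$. The stabilizer of a point of $L'$ is a quotient of the free product of the fundamental group of the corresponding component and the stabilizers of its vertices.

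Define the \emph{rank} of a finite connected subgraph to be its first Betti number plus its number of special vertices. We must exclude rank at least two, and show that positive rank occurs only over a meagre set. The edges at cut points form a forest without special vertices. Call the other edges \emph{free}.

The choices of all the $f_j$ form a Baire space. A finite subgraph is described by the positions of the ends of its edges and by countable combinatorial data. These data include group elements relating ends at a common vertex, and nontrivial elements fixing ends at special vertices.

Confine the ends to small compact intervals, or \emph{windows}, from a countable family. Choose them so that each of these group elements carries the relevant window into an interval containing its target window. Distinct edges of one $f_j$ start at distinct points. So we may also assume that the map of any free edge can be perturbed in its window without affecting the other edges. It suffices to treat fixed data and windows. The existence of the subgraph is then a closed condition on the $f_j$, and the position of one end determines all the others.

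A cycle contains a free edge. The condition that the cycle closes up for every position in a given rational interval is closed, and a small perturbation of that edge destroys it. The positions at a special vertex are nowhere dense by (b). So, for generic $f_j$, the possible positions of any end in a subgraph of positive rank form a compact nowhere dense set. This gives (b) for $L'$.

In a subgraph of rank at least two, delete a free edge of a cycle if there is a cycle. Otherwise delete a free edge separating two special vertices. Both ends of the deleted edge lie in components of positive rank. After a small perturbation making the $f_j$ generic as above, these ends are confined to compact nowhere dense sets $E_1$ and $E_2$ determined by the other edges.

Cover $E_1$ by finitely many small disjoint intervals. Perturb the map of the deleted edge so that it squeezes each of them into a gap of $E_2$. The subgraph then no longer exists. Its existence is therefore a nowhere dense condition, and Baire's theorem gives (a).
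\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lo}]
Starting with the leaf space, apply Lemma \ref{lem:fold} transfinitely, taking direct limits at countable limit ordinals. These limits are admissible. A stabilizer in the limit is an increasing union of cyclic subgroups of $G$, hence cyclic. The special points pull back to a countable union of meagre sets, and (c) persists.

Fix a countable dense subset of the original leaf space. At each step some pair of its points becomes comparable or equal for the first time, and it remains so afterwards. Hence the process stops at a countable ordinal. Lemma \ref{lem:order} applies to the last tree.
\end{proof}

\section{An application to two-bridge knots}

\begin{theorem}\label{thm:tree}
Let $K$ be a tree plumbing in which two adjacent weights have the same sign. For every $n\ge6$, the manifold $X_K^{(n)}$ carries a co-oriented taut foliation and $\pi_1(X_K^{(n)})$ is left-orderable.
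\end{theorem}

\begin{proof}
Gordon and Lidman \cite{gl} proved both conclusions for every cyclic branched cover of a torus knot that has infinite fundamental group. This includes all covers of nontrivial torus knots with $n\ge6$.

For any other $K$, Theorem \ref{thm:fol} gives the taut foliation. In particular the cover is not a nontrivial connected sum, so $K$ is prime. If $K$ is a satellite, we use the theorem of Boyer, Gordon and Hu \cite{bgh1} that all cyclic branched covers of prime satellite knots have left-orderable groups. If $K$ is hyperbolic, then $X_K^{(n)}$ is hyperbolic for $n\ge4$ \cite[Corollary 1.26]{chk}, and Theorem \ref{thm:lo} applies.
\end{proof}

\begin{theorem}\label{thm:tb}
Let $K$ be the two-bridge knot \eqref{eq:cf} and let $n\ge6$. The following are equivalent.
\begin{enumerate}
\item The $b_i$ do not all have the same sign.
\item $\pi_1(X_K^{(n)})$ is left-orderable.
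\item $X_K^{(n)}$ carries a co-oriented taut foliation.
\item $X_K^{(n)}$ is not an L-space.
\end{enumerate}
If {\rm(1)} fails, then {\rm(2)--(4)} fail for every $n\ge2$.
\end{theorem}

\begin{proof}
Up to mirror image, $K$ is the tree plumbing on a path with weights $a_i=(-1)^{i+1}b_i$ \cite[Chapter 12]{bz}. If (1) holds, then $b_ib_{i+1}<0$ for some $i$, so $a_i$ and $a_{i+1}$ have the same sign. Theorem \ref{thm:tree} gives (2) and (3), and (3) implies (4) by \cite{os1,bow,kr}.

If (1) fails, then for every $n\ge2$ the cover is the double branched cover of a non-split alternating link \cite{ter}; see also \cite[Theorem 1.4]{it}. Such a manifold is an L-space \cite{os2}, so it has no co-oriented taut foliation. Its fundamental group is not left-orderable \cite{bgw}.
\end{proof}

The bound $n\ge6$ cannot be lowered: for $n\le5$, the covers of all genus one two-bridge knots are L-spaces with groups that are not left-orderable \cite[Corollary 1.4]{ba}.

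\begin{example}
The knot $6_3$ has fraction $13/8$, for which $(b_1,\dots,b_4)=(1,-1,-1,1)$. Its weights are $(1,1,-1,-1)$, and its Alexander polynomial satisfies
\[
t^2-3t+5-3t^{-1}+t^{-2}=w^2-3w+3,\qquad w=t+t^{-1}.
\]
The quadratic has no real root. So the signature function vanishes identically, every cyclic branched cover is a rational homology sphere, and none of the criteria of \cite{hu,gor,dr} applies.

In our construction the closed leaf makes one full turn \eqref{eq:turn} in the trefoil surface $A_1\cup A_2$, three periods for each half. It crosses $e_3$ in both senses, so $\beta_3$ visits both of its stations, and this allows $\beta_4$ to return to its starting position. For every $n\ge6$, the cover $X_{6_3}^{(n)}$ carries a co-oriented taut foliation and has left-orderable fundamental group.
\end{example}

\end{document}
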